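# Limits on the heating of shock-compressed matter and the proposed cold Al₂O₃ glass

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sapphire has been proposed to absorb shock dissipation mainly as disorder up to about 400 GPa, and to become a metallic glass near 300 GPa. Here the division between heat and disorder is bounded without a model for the Grüneisen parameter. Temperature along a Hugoniot obeys a quadratic differential inequality whose coefficients are measured velocities and a lower bound on the heat capacity. The inequality is sharp, holds through equilibrium phase transitions, and extends to frozen disorder. For sapphire in equilibrium, with disorder worth no more than the ambient entropy of fusion, disorder holds at most 36% of the dissipated energy from 300 to 525 GPa. Out of equilibrium, accumulating disorder cannot keep sapphire below 4000 K at 400 GPa if it reaches 10,000 K at 525 GPa, under stated bounds on heat capacity and thermal pressure. The inequality also gives a sharp ceiling on shock temperature that is independent of the shape of the Hugoniot. Implications for Super Earths are noted.

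## 1 Introduction

A shock experiment determines pressure, density and internal energy from two velocities. It does not determine temperature, so the same data can be read as describing either a hot solid or a cool, heavily damaged one.

Nellis and coworkers adopted the second reading for sapphire [1,2]. Because the Hugoniot lies close to the calculated cold isotherm, they inferred that dissipation goes mainly into entropy up to 400 GPa. Nellis further suggested that the broken bonds make Al₂O₃ a metallic glass near 300 GPa, in analogy with dissociated fluid hydrogen [1].

Later work has moved away from this picture. First-principles calculations found no band overlap at 300 GPa and gave melting near 500 GPa and 10,000 K [3]. McCoy et al. measured the onset of melting at 525 ± 13 GPa [4]. Kalita et al. measured Hugoniot temperatures up to 1.4 TPa and built multiphase equations of state [5]. These calculations and tables, however, describe chosen phases in equilibrium. The proposal of [1,2] concerns an unknown structure that may be far from equilibrium.

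The usual calculation of shock temperature assumes values for both the heat capacity and the Grüneisen parameter [6]. Zel'dovich's method avoids those assumptions but needs data off the principal Hugoniot [7]. Stability conditions have long been applied to shocks [8,9], and the quadratic form used below reduces in equilibrium to Weinhold's [10]. I have not found it used to bound Hugoniot temperatures.

This paper determines which temperature curves are compatible with a given Hugoniot and applies the answer to sapphire. The general results are proved. The sapphire numbers are conditional on the inputs listed in Section 4.

## 2 Shock compression

Let U be the shock velocity and u the particle velocity, and let a prime denote d/du along the Hugoniot. With negligible initial pressure, the pressure P, specific volume V and specific energy E are

$$P=\rho_0Uu,\qquad V=(1-u/U)/\rho_0,\qquad E=E_0+u^2/2 .$$

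Put z = uU′/U. Differentiation gives two purely mechanical quantities,

$$w\equiv E'+PV'=uz,\qquad m\equiv-P'V'=1-z^2 .\tag{1}$$

Only segments with P′ > 0 and V′ < 0 are considered, so |z| < 1 and 0 < m ≤ 1. The integral $W=\int_0^u w\,du$ is the familiar waste heat, the area between the Rayleigh line and the Hugoniot.

The shocked material is described by a free energy F(T,V,ξ), with $P=-F_V$ and $E=F-TF_T$. Subscripts on F, P and E denote partial derivatives. The internal variables ξ [11] specify whatever has not equilibrated, such as defects, broken bonds or amorphous fraction. Their number and kinetics are arbitrary. Equilibrated processes, including phase coexistence, are contained in F.

The states are assumed to vary continuously and piecewise smoothly with u, and F is assumed piecewise smooth. Three material quantities will be needed:

$$C_V=E_T,\qquad f=\frac{P_T\,T'}{P'},\qquad l=E_\xi\cdot\xi' .$$

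Here f is the thermal share of each increment of shock pressure, and l is the rate at which the structure absorbs energy as the shock strengthens. The mechanism proposed in [1,2] has l ≥ 0.

## 3 Dissipation

### 3.1 The rate of heating

**Theorem 1.** *Suppose that $C_V\ge c>0$ and $f\le\varphi$, where $\varphi\ge0$. Then*

$$cT'^2-(w-l)T'-\varphi mT\le0 .\tag{2}$$

*If also l ≥ 0, then*

$$T'\le r(u,T)\equiv\frac{w+\sqrt{w^2+4c\varphi mT}}{2c}.\tag{3}$$

*In equilibrium, (2) holds with l = 0 and φ = 1. For classical nuclei in equilibrium, c = 3k/2 per atom is always allowed, where k is Boltzmann's constant.*

*Proof.* The free energy gives $E_V=TP_T-P$. By the chain rule,

$$w=C_VT'+TP_TV'+l .$$

Multiply by T′ and substitute $P_TT'=fP'$. This gives the identity

$$C_VT'^2-(w-l)T'-fmT=0,\tag{4}$$

which implies (2). Thus T′ is at most the larger root of (2). That root is nondecreasing in w − l, which proves (3).

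In equilibrium ξ is absent, so l = 0 and $(1-f)P'=P_VV'$. Mechanical stability requires $P_V\le0$, and therefore f ≤ 1.

For classical nuclei, the momenta contribute exactly 3k/2 per atom to $C_V$. The remaining contribution is an energy variance divided by kT², and so is nonnegative. ∎

Neither the size nor the sign of the Grüneisen parameter was used. Out of equilibrium, f ≤ 1 is a hypothesis. It says that compression and structural change together do not lower the pressure at fixed temperature. This holds, for example, for any mechanically stable structure whose disorder tends to expand it.

### 3.2 Sharpness

**Theorem 2.** *Take any smooth Hugoniot segment, c > 0 and 0 ≤ φ < 1. Let $T_H(u)>0$ be any smooth function satisfying (2) with l = 0. Then an equilibrium equation of state exists that has this Hugoniot and this temperature, has $C_V=c$ and f ≤ φ, and is stable in a neighborhood of the segment.*

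*Proof.* Write $E_H$ and $P_H$ for the given Hugoniot values, and define $S_H$ by $S_H'=w/T_H$. Since V is monotonic in u, these can all be regarded as functions of V. Set

$$A(V)=E_H-cT_H,\qquad B(V)=S_H-c\ln T_H,$$

$$F(T,V)=A(V)-TB(V)+cT(1-\ln T).$$

Then E = A + cT. Hence $C_V=c$, and $E=E_H$ when $T=T_H$. At that temperature the pressure satisfies

$$PV'=-A'+T_HB'=w-E_H'=P_HV',$$

so $P=P_H$. Comparing (4) with (2) gives f ≤ φ < 1. Thus $P_V=(1-f)P'/V'$ is negative on the segment, and by continuity near it. ∎

The case φ = 1 is approached as a limit. Inequality (2) therefore contains everything that the Hugoniot, local stability and the bounds c and φ imply about temperature.

Theorem 2 also tests the inference made in [1,2]. Choose $T_H'=w/c$. Then B is constant and P is independent of T. In this material the Hugoniot coincides exactly with every isotherm, although all the dissipation is heat. Coincidence of the two curves therefore cannot establish that a sample is cold.

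### 3.3 Temperature floors

A material that is hot at one point of its Hugoniot cannot be cold a short way below it. Suppose that (3) holds and that $T(u_1)\ge T_1$.

**Comparison rule.** *If a positive function τ satisfies $\tau(u_1)\le T_1$ and τ′ ≥ r(u,τ) on an interval ending at $u_1$, then T ≥ τ on that interval.*

*Proof.* Otherwise there is an interval on which T < τ, with T = τ at its right end. On it,

$$T'\le r(u,T)\le r(u,\tau)\le\tau' .$$

Hence τ − T is positive and nondecreasing, and cannot reach zero. ∎

The interval in this proof can be taken arbitrarily short. The bound on $C_V$ is therefore needed only at temperatures close to τ. By Theorem 2, the solution of τ′ = r with $\tau(u_1)=T_1$ is the best possible floor.

Errors in the inputs are easy to include. Suppose $T_1$ is too high by δ, and w − l exceeds the assumed w by at most ε(u) ≥ 0. Since 0 ≤ ∂r/∂w ≤ 1/c and ∂r/∂T ≥ 0, the same rule gives

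$$T(u)\ge\tau(u)-\delta-\frac1c\int_u^{u_1}\varepsilon\,du .\tag{5}$$

This also covers structures that release energy, for which l < 0.

When w ≥ 0 there is a weaker floor in closed form. With $W_1=W(u_1)$,

$$T(u)\ge\Big[\max\Big(0,\ \sqrt{T_1}-\tfrac12\sqrt{\varphi/c}\,(u_1-u)\Big)\Big]^2-\frac{W_1-W(u)}{c}.\tag{6}$$

To prove it, note that (3) implies

$$T'\le w/c+\sqrt{\varphi mT/c}.\tag{7}$$

The function $Z=T+(W_1-W)/c$ is at least T, so $Z'\le\sqrt{\varphi Z/c}$. Integrating $(\sqrt Z)'\le\tfrac12\sqrt{\varphi/c}$ from u to $u_1$ gives (6).

Equation (6) remains true in the presence of hot spots. Divide the sample into parcels of fixed mass fraction at a common pressure. Suppose each parcel obeys the hypotheses of (3), with $w_i\ge0$ and $m_i\ge0$. The mass averages of $w_i$ and $m_i$ are w and m, and the Cauchy–Schwarz inequality gives

$$\langle\sqrt{m_iT_i}\rangle\le\sqrt{m\langle T\rangle}.$$

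Thus (7), and with it (6), holds for the mean temperature.

### 3.4 The share taken by disorder

In equilibrium a floor can be obtained without knowing any shock temperature. Let $E_c(V)$ be the ground-state energy, and call $Q=E-E_c(V)$ the dissipated energy.

Compare the shocked state with the ground-state crystal at the same T and V. Treat that crystal as harmonic, with thermal energy $E_{\rm th}$ and zero-point energy $E_{\rm zp}$. Then $L=Q-E_{\rm th}$ is the energy held in disorder. These quantities are taken per atom.

**Theorem 3.** *Suppose the Hugoniot lies on or above the 0-K isotherm. Suppose the shocked state has free energy no higher than the crystal's, as it does in equilibrium, and entropy at most σ > 0 above the crystal's. Then, for $W>E_{\rm zp}$,*

$$T\ge\frac{W}{3k+\sigma},\qquad \frac LQ\le\frac{\sigma}{3k+\sigma}\,\frac{W}{W-E_{\rm zp}} .\tag{8}$$

*Proof.* Along the Hugoniot, $E-E_0=W+\int_V^{V_0}P\,dV$. The integral is at least $E_c(V)-E_c(V_0)$, and $E_0\ge E_c(V_0)$. Hence Q ≥ W.

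The comparison of free energies gives L ≤ σT. A harmonic mode has thermal energy between kT − ħω/2 and kT, so

$$3kT-E_{\rm zp}\le E_{\rm th}\le3kT .$$

Thus W ≤ Q ≤ (3k + σ)T, which is the first bound. Also,

$$\frac LQ\le\frac{\sigma T}{\sigma T+E_{\rm th}}\le\frac{\sigma T}{(3k+\sigma)T-E_{\rm zp}} .$$

The last expression decreases with T. Inserting the first bound gives the second. ∎

## 4 Sapphire

The Hugoniot up to 340 GPa is fitted by $U=U_0+su$, with $U_0=8.74$ km/s and s = 0.957 [2,12]. The initial density is 3.98 g/cm³. I extrapolate this fit to the onset of melting at 525 GPa. It gives

$$W=(U_0/s)^2\left[y^2/2-y+\ln(1+y)\right],\qquad y=su/U_0 .$$

An energy of 1 MJ/kg corresponds to k × 2453 K per atom.

### 4.1 Disorder in equilibrium

The first hypothesis of Theorem 3 includes the premise of [1,2] that the Hugoniot coincides with the calculated isotherm [13]. Two further inputs are needed.

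- I take σ = 1.15k. This is the entire entropy of fusion at ambient pressure, from a latent heat of 111 kJ/mol at 2327 K [14].
- I take $E_{\rm zp}/k\le2250$ K. This corresponds to a Debye temperature of at most 2000 K, about twice the ambient value.

**Table 1.** Bounds from Eq. (8), rounded conservatively.

| P (GPa) | u (km/s) | W/k (K) | T at least (K) | L/Q at most |
|---|---|---|---|---|
| 300 | 5.414 | 9,900 | 2300 | 36% |
| 340 | 5.927 | 12,640 | 3000 | 34% |
| 400 | 6.653 | 17,200 | 4100 | 32% |
| 450 | 7.223 | 21,400 | 5100 | 31% |
| 525 | 8.031 | 28,270 | 6800 | 31% |

Heat dominates throughout this range. To hold the sample at 1000 K at 400 GPa would require σ > 14k, which is twelve times the entropy of fusion.

### 4.2 Frozen disorder

A glass can have a higher free energy than the crystal, so it escapes Theorem 3. The comparison rule still applies when l ≥ 0, and it places no limit on the entropy or energy of the disorder. Four cases are considered, each starting from 525 GPa.

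- **Case A** uses c = 3k/2 and φ = 1, the values guaranteed for classical nuclei in equilibrium.
- **Case B** uses c = 2.8k and φ = 1. A Debye solid exceeds this heat capacity above its Debye temperature.
- **Case C** uses c = 2.8k and φ = 1/2, so that at most half of each pressure increment is thermal.
- **Case D** uses the constants of C with $T_1=6800$ K from Table 1. It assumes equilibrium only at the onset of melting and needs no outside value of the shock temperature.

Cases A to C take $T_1=10{,}000$ K, the melting temperature calculated near 500 GPa in [3]. I have not used the temperature data of [5]. A lower measured value can be inserted through (5).

Measure temperature in units of 1000 K and energy per atom in units of k × 1000 K. Let $x=u_1-u$ in km/s. In these units m ≤ 2.46.

The function $su^2/(U_0+su)$ is convex, so w lies below its chord. Between 300 and 525 GPa this gives w ≤ 9.22 − 1.63x. A positive function τ with p = −dτ/dx > 0 is therefore a floor if

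$$G(x)\equiv cp^2-(9.22-1.63x)\,p-2.46\,\varphi\,\tau\ge0 .$$

Table 2 lists such functions. Each quadratic in the third column has a negative discriminant, which completes the verification.

**Table 2.** Temperature floors in K, rounded down. Values below 2000 K are omitted because the bound on $C_V$ may fail there.

| Case | τ(x) | G(x) at least | 450 GPa | 400 GPa | 340 GPa |
|---|---|---|---|---|---|
| A | 10 − 8.2x + 1.1x² | 0.65 − 0.30x + 0.96x² | 4000 | – | – |
| B | 10 − 5.05x + 0.55x² | 0.24 − 0.32x + 0.24x² | 6200 | 4000 | – |
| C | 10 − 4.33x + 0.42x² | 0.27 − 0.24x + 0.08x² | 6700 | 4800 | 2700 |
| D | 6.8 − 4.05x + 0.44x² | 0.22 − 0.27x + 0.19x² | 3800 | 2000 | – |

At 400 GPa the harmonic thermal energy is at least 56% of W in case B and 70% of W in case C. Cases A to C use nothing about the heterogeneous, two-wave regime at low pressure.

Equation (5) gives the sensitivity of cases B and C at 400 GPa. A 10% underestimate of w by the extrapolated fit lowers the floors by at most 400 K. An error in $T_1$ lowers them by no more than that error. Strength can be included by reading P as longitudinal stress and counting plastic strain in ξ. With a flow stress Y = 15 GPa, the usual estimate (2/3)Y|ΔV| of the plastic work lowers the floors by about 110 K.

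Within case B, sapphire can be colder than 2000 K at 400 GPa only if its structure *releases* at least 0.5 eV per atom between 400 and 525 GPa. Such annealing is not excluded here. It is a different mechanism from that of [1,2], in which disorder grows and then saturates.

## 5 Metallization

The proposed Mott-like transition relies on breaking Al–O bonds of 4.5 eV each [1]. Corundum has 2.4 such bonds per atom. On the premise that the Hugoniot and isotherm coincide, Q is essentially W, which is 0.85 eV per atom at 300 GPa.

With this bond energy, all of Q would break only 8% of the bonds. The equilibrium bound in Table 1 reduces the figure to less than 3%. The analogy with dissociated hydrogen therefore fails on its own energy accounting.

These bounds agree with the electronic calculation of [3] and are independent of it. They do not determine the conductivity, exclude conduction along defects, or address static compression.

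## 6 Generality of the limits on heating

Theorem 1 applies to soft fluids as well as strong oxides. In particular it allows the negative $P_T$ that dissociation can produce in hydrogen. The shape of the Hugoniot can also be eliminated altogether.

**Theorem 4.** *On any equilibrium Hugoniot that starts at $T_0$ and has |z| < 1 and $C_V\ge c$ throughout,*

$$T<\frac{u^2}{2c}+\sqrt2\,e^{\pi/4}\,T_0 ,\tag{9}$$

*where c is per unit mass. The constant $\sqrt2\,e^{\pi/4}\approx3.10$ cannot be reduced within the class of equations of state that are stable near their Hugoniots.*

*Proof.* For 0 ≤ α < π/4, define τ(u) parametrically by

$$\tau=\frac{T_0e^{\alpha}}{\cos\alpha-\sin\alpha},\qquad u=2\sqrt{c\tau}\,\sin\alpha .$$

Then u increases from 0 to ∞, and differentiation gives $\tau'=\sqrt{\tau/c}\,/\cos\alpha$. For every z,

$$c\tau'^2-uz\,\tau'-(1-z^2)\,\tau=\tau\,(\tan\alpha-z)^2\ge0 .$$

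Hence τ′ ≥ r(u,τ) with φ = 1. Since $\tau(0)=T_0$ and r is locally Lipschitz in T > 0, the standard comparison theorem for differential inequalities gives T ≤ τ. Moreover,

$$\tau-\frac{u^2}{2c}=T_0e^\alpha(\cos\alpha+\sin\alpha),$$

which increases toward $\sqrt2\,e^{\pi/4}T_0$. This proves (9).

For sharpness, take a Hugoniot with z = tan α and solve T′ = r from $T_0$ with φ < 1. Theorem 2 realizes this solution. As φ → 1 it tends to τ on every bounded interval. ∎

Two tests of shock pyrometry also follow from (4) in equilibrium. First, wherever T′ > 0,

$$\frac{w}{T'}\le C_V\le\frac{w}{T'}+\frac{mT}{T'^2}.$$

The upper bound needs only stability, and the lower bound needs $P_T\ge0$. Heat capacities inferred from decaying shocks, as in [15], can thus be bracketed without assuming a value of the Grüneisen parameter.

Second, $C_V\ge0$ and f ≤ 1 give T′/T ≥ −m/w wherever w > 0. On a linear segment $U=U_0+su$ with s > 0, this says that

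$$T\,\frac uU\,\exp\!\left(-\frac{U_0}{su}\right)$$

never decreases. A measured drop in temperature that violates this condition cannot be an equilibrium phase transition.

## 7 Implications for Super Earths

In [1], melting on a Hugoniot close to the 300-K isotherm was taken to suggest that oxides lose viscosity near 400 GPa, which might permit a dynamo without an iron core. The bounds above show that the two curves can be close in pressure and still be thousands of kelvin apart.

Sound speeds place the onset of melting no lower than 450 GPa [4]. At that pressure the temperature is at least 5100 K by Table 1, and at least 6200 K in case B. Under those inputs, and unless the shocked solid is superheated, Al₂O₃ in a planet must be hotter still to melt there. The shock data therefore give no support to a fluid oxide layer produced by pressure alone.

## References

1. W. J. Nellis, "Metallic liquid hydrogen and likely Al₂O₃ metallic glass," arXiv:1101.0609 (2011).
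2. W. J. Nellis, G. I. Kanel, S. V. Razorenov, A. S. Savinykh, A. M. Rajendran, arXiv:0905.4730 (2009).
3. H. Liu, J. S. Tse, W. J. Nellis, Sci. Rep. **5**, 12823 (2015).
4. C. A. McCoy, P. Kalita, M. D. Knudson, M. P. Desjarlais, S. Duwal, S. Root, Phys. Rev. B **107**, 214102 (2023).
5. P. Kalita et al., "Pressure-temperature equation of state of Al₂O₃ up to 14 Mbar and 40 kK" (2025).
6. J. M. Walsh, R. H. Christian, Phys. Rev. **97**, 1544 (1955).
7. Ya. B. Zel'dovich, Sov. Phys. JETP **5**, 1287 (1957).
8. H. A. Bethe, OSRD Report No. 545 (1942).
9. R. Menikoff, B. J. Plohr, Rev. Mod. Phys. **61**, 75 (1989).
10. F. Weinhold, J. Chem. Phys. **63**, 2479 (1975).
11. B. D. Coleman, M. E. Gurtin, J. Chem. Phys. **47**, 597 (1967).
12. D. Erskine, in *High-Pressure Science and Technology—1993*, edited by S. C. Schmidt et al. (AIP, New York, 1994), p. 141.
13. K. Umemoto, R. M. Wentzcovitch, Proc. Natl. Acad. Sci. USA **105**, 6526 (2008).
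14. M. W. Chase, *NIST-JANAF Thermochemical Tables*, 4th ed. (1998).
15. D. G. Hicks, T. R. Boehly, J. H. Eggert, J. E. Miller, P. M. Celliers, G. W. Collins, Phys. Rev. Lett. **97**, 025502 (2006).
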